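\documentclass{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\Map{\operatorname{Map}}
\def\Aut{\operatorname{Aut}}
\def\gp{{\rm gp}}
\def\sh{{\rm sh}}
\def\A{\mathbf A}
\def\N{\mathbf N}
\def\Z{\mathbf Z}
\def\Q{\mathbf Q}

\begin{document}

\title{The homotopy sequence of a logarithmically smooth family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every proper, logarithmically smooth morphism of fine and saturated logarithmic schemes is a fibration for the Kummer \'etale homotopy type, away from the residue characteristics. The morphism need not be exact or saturated and the base is arbitrary. We obtain a long exact sequence of logarithmic homotopy groups in characteristic zero. In all characteristics, we prove the exactness of the sequence of full logarithmic fundamental groups under a weaker hypothesis that specializes to Grothendieck's.
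\end{abstract}

\setcounter{secnumdepth}{5}
\renewcommand{\theparagraph}{\thesection.\arabic{paragraph}}

\section{Introduction}

A proper, smooth morphism of schemes behaves like a fibration. Grothendieck's homotopy sequence expresses this for fundamental groups \cite[X.1.4]{SGA1}, and Friedlander's theorem does so for higher homotopy groups \cite{Fri}. Logarithmic geometry allows a smooth family to have singular fibers, and one expects the Kummer \'etale topology not to notice the singularities. However, a logarithmically smooth morphism need not be flat, its fibers need not be reduced, and its base changes need not have the expected underlying schemes. The classical proofs therefore do not apply to it.

The exactness of the sequence of logarithmic fundamental groups is known in two situations. Hoshi proved it for proper, logarithmically smooth morphisms to a logarithmically regular base \cite{Hos}. Talpo recently proved it for proper, logarithmically smooth, \emph{saturated} morphisms of logarithmic schemes over a field \cite{Tal}.%
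\footnote{Talpo also treats morphisms to a logarithmic point without a smoothness hypothesis. That result is of a different nature and is not subsumed here.}
Talpo suggests that logarithmic smoothness is more than should be needed, and that there ought to be a sequence of higher homotopy groups as well. In this paper we confirm both expectations, and we remove the conditions of saturation and the conditions on the base. We begin with the fundamental group:

\paragraph{Theorem} \label{thm:pi1}
Let $f : X \to S$ be a proper, logarithmically separable morphism of connected, fine and saturated logarithmic schemes. For any logarithmic geometric points $\bar s$ of $S$ and $\bar x$ of $X_{\bar s}$, the following sequence is exact:
\begin{equation*}
\pi_1(X_{\bar s}, \bar x) \to \pi_1(X, \bar x) \to \pi_1(S, \bar s) \to \pi_0(X_{\bar s}) \to 1
\end{equation*}

\paragraph{}
Logarithmic separability is defined in~\ref{def:separable}. All logarithmically smooth morphisms have this property. When the logarithmic structures are trivial, it means that $f$ is flat and locally of finite presentation with geometrically reduced fibers, which is Grothendieck's hypothesis. No completion is taken in Theorem~\ref{thm:pi1}, and $S$ may have mixed characteristic.

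For the higher homotopy groups, we write $\Pi(X)$ for the profinite Kummer \'etale homotopy type of $X$ \cite{CSST}.

\paragraph{Theorem} \label{thm:fibration}
Let $f : X \to S$ be a proper, logarithmically smooth morphism of fine and saturated logarithmic schemes, with $S$ connected, quasicompact, and quasiseparated. Let $\Sigma$ be a set of primes invertible on $S$, and let $\Phi$ be the homotopy fiber of $\Pi(X) \to \Pi(S)$ at a logarithmic geometric point $\bar s$. Then $\Pi(X_{\bar s}) \to \Phi$ is an equivalence after $\Sigma$-completion. If $S$ lies over $\Q$, it is an equivalence, and there is a long exact sequence of profinite homotopy groups:
\begin{equation*}
\cdots \to \pi_{i+1}(S) \to \pi_i(X_{\bar s}) \to \pi_i(X) \to \pi_i(S) \to \pi_{i-1}(X_{\bar s}) \to \cdots
\end{equation*}

\paragraph{}
The restriction on $\Sigma$ is already necessary for schemes (Example~\ref{ex:p}). Each of the two theorems is deduced from a statement that is local on the base. For the first, this is a Stein factorization:

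\paragraph{Theorem} \label{thm:stein}
A proper, logarithmically separable morphism $f : X \to S$ has a factorization $X \to T \to S$ in which $T \to S$ is a finite Kummer \'etale cover and the fiber of $X$ over every logarithmic point of $T$ is connected. The factorization is unique up to unique isomorphism and commutes with arbitrary base change.

\paragraph{}
For the second, it is a nonabelian base change theorem. A space is called \emph{$\Sigma$-finite} if it is truncated, has finitely many components, and has finite homotopy groups whose orders involve only primes in $\Sigma$. A sheaf of spaces is \emph{$\Sigma$-lisse} if it is locally constant with $\Sigma$-finite stalks. There is no condition on its monodromy.

\paragraph{Theorem} \label{thm:lisse}
Let $f : X \to S$ be proper and logarithmically smooth, and let $\Sigma$ be a set of primes invertible on $S$. If $F$ is a $\Sigma$-lisse sheaf on the Kummer \'etale site of $X$ then $f_\ast F$ is $\Sigma$-lisse, and its formation commutes with arbitrary base change.

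\paragraph{}
For abelian coefficients, local constancy of higher direct images is not new: see Kajiwara and Nakayama \cite{KN} and Nakayama \cite{Nak17}, as well as Park's formalism of six operations \cite{Park}. In complex analytic geometry, Nakayama and Ogus showed that proper, exact, logarithmically smooth morphisms induce fiber bundles \cite{NO}, and Nakayama proved nonabelian base change theorems \cite{Nak23}. Holzschuh, Schmidt, and Stix have extended Friedlander's theorem to base schemes that are not normal, by a criterion in terms of direct images \cite{HSS}. We pass from Theorem~\ref{thm:lisse} to Theorem~\ref{thm:fibration} by the same principle. Theorem~\ref{thm:fibration} implies that the $\Sigma$-completed homotopy type is constant in a proper, logarithmically smooth family (Corollary~\ref{cor:specialization}). For fundamental groups over a discrete valuation ring this goes back to Kisin and Vidal \cite{Kis,Vid}, and Lepage constructed specialization homomorphisms for saturated families over general bases \cite{Lep}.

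\paragraph{}
We saturate $f$ by a logarithmic blowup of the base followed by the extraction of roots, as in \cite[Appendix~A]{IKN}, and then descend. Neither operation is a Kummer \'etale cover in general, since the order of the roots may be divisible by the characteristic (Example~\ref{ex:wild}). For saturated morphisms, the main point is a local calculation of vanishing cycles over a discrete valuation ring whose generic point has a nontrivial logarithmic structure (Proposition~\ref{prop:vanishing}). We carry it out by decomposing into closed strata; decompositions of this kind are also used in \cite{AHLS}. Two questions are left open:

\subparagraph{Question}
In characteristic $p$, what is the $p$-completion of the homotopy fiber $\Phi$?

\subparagraph{Question}
Under what hypotheses does Theorem~\ref{thm:pi1} hold for the fundamental group scheme that classifies Kummer flat torsors?

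\paragraph{Conventions}
Logarithmic schemes and their fiber products are fine and saturated, except for the limits described below. Words such as `proper' and `flat' refer to underlying schemes. Connected spaces are nonempty. We write $\bar M_X$ for the characteristic monoid and $\A_P$ for $\Spec \Z[P]$ with its usual logarithmic structure. A \emph{logarithmic point} is a logarithmic scheme whose underlying scheme is the spectrum of a field. Logarithmic blowups are taken along coherent sheaves of nonempty ideals. A \emph{cover} is a finite Kummer \'etale morphism, or equivalently a finite locally constant Kummer \'etale sheaf, and $\pi_1$ classifies covers \cite[\S\S3--4]{Ill}.

A \emph{logarithmic geometric point} $\bar s$ is the spectrum of a separably closed field $k$ with a saturated logarithmic structure whose characteristic monoid is divisible by every integer invertible in $k$. We call it \emph{divisible} if $k$ is algebraically closed and the characteristic monoid is divisible by every positive integer. It is the limit of the logarithmic points $s_i$ defined by the fine and saturated submonoids of its characteristic monoid, and $X_{\bar s}$ denotes the system of the $X \times_S s_i$. For any cofiltered system with affine transition maps, covers and sections of sheaves are defined as colimits, and $\pi_0$, $\pi_1$, and $\Pi$ as limits.

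\section{Saturating a morphism}

\paragraph{Definition} \label{def:separable}
A morphism $X \to S$ is \emph{logarithmically separable} if there is a strict, smooth surjection $U \to X$ and a factorization $U \to Z \to S$ such that $Z \to S$ is logarithmically smooth and $U \to Z$ is strict, flat, and locally of finite presentation, with geometrically reduced fibers.

\paragraph{Lemma} \label{lem:separable}
Suppose that $f : X \to S$ is logarithmically separable.
\begin{enumerate}[label=(\roman{*})]
\item Every base change of $f$ is logarithmically separable.
\item If $Y \to X$ is Kummer \'etale then $Y \to S$ is logarithmically separable.
\item If $f$ is integral then it is flat. If it is saturated then its fibers are also geometrically reduced.
\end{enumerate}

\begin{proof}
The first assertion is clear. For the second, we may work \'etale-locally on $Z$ and on $U \times_X Y$. Choose a chart $Q$ of $Z$, which is also a chart of $U$. By Kato's criterion \cite[Theorem~(3.5)]{Kato89}, $U \times_X Y$ is strict and \'etale over $U \times_{\A_Q} \A_{Q'}$, where the kernel and cokernel of $Q^\gp \to Q'^\gp$ are finite of invertible order. We may then use $Z \times_{\A_Q} \A_{Q'}$ in place of $Z$.

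For the third, replace $Z$ by the image of $U$, which is open. Then $Z \to S$ is integral or saturated if $f$ is. An integral, logarithmically smooth morphism is flat \cite[Corollary~(4.5)]{Kato89}, and a saturated one has geometrically reduced fibers \cite[Theorem~II.4.2]{Tsu}. These properties pass to the composition $U \to S$ and descend along $U \to X$.
\end{proof}

\paragraph{}
Suppose that $S$ has a chart by a sharp monoid $P$. For $n > 0$ and any $f : X \to S$, we set $X_n = X \times_{\A_P} \A_{\frac 1n P}$ and write $f_n : X_n \to S_n$ for the base change of $f$. The diagonalizable group with character group $\frac 1n P^\gp / P^\gp$ acts on $X_n$ over $X$.

\paragraph{Lemma} \label{lem:roots}
The projection $X_n \to X$ is finite, surjective, and Kummer, and the cokernels of the induced maps of characteristic groups are killed by $n$. The sheaf of invariant functions on $X_n$ is $\mathcal O_X$. If $X$ has characteristic $p$ and $n$ is a power of $p$ then $X_n \to X$ is a universal homeomorphism of schemes.

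\begin{proof}
Locally, choose a chart $P \to Q$ for $f$. Then $X_n = X \times_{\A_Q} \A_{Q'}$, where $Q'$ consists of the elements of $Q^\gp \oplus_{P^\gp} \frac 1n P^\gp$ having a positive multiple in $Q$. Since $Q$ is saturated, we have $Q' \cap Q^\gp = Q$ and $nQ' \subset Q$. Thus $\Z[Q']$ is finite over $\Z[Q]$, which is its summand of weight zero. If $n$ is a power of $p$, the $n$-th power of every element of $\mathbf F_p[Q']$ lies in $\mathbf F_p[Q]$.
\end{proof}

We will use the following two theorems. The first is due to F.\ Kato \cite[Theorem~1.1]{FKato} and Tsuji \cite[II.3.4]{Tsu}. The second is due to Fujiwara and K.\ Kato; see \cite[Theorems~6.2, 6.10, 7.4, and~7.6]{Ill}.

\paragraph{Theorem} \label{thm:saturate}
Let $f : X \to S$ be a quasicompact morphism.
\begin{enumerate}[label=(\roman{*})]
\item \'Etale-locally on $S$, there is a logarithmic blowup $S' \to S$ such that $X \times_S S' \to S'$ is integral.
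\item If $f$ is integral and $S$ is quasicompact with a sharp chart, then $f_n$ is saturated for some $n > 0$.
\end{enumerate}

\paragraph{Theorem} \label{thm:FK}
Let $W$ be a noetherian logarithmic scheme and let $\ell$ be a prime invertible on $W$. Direct images are taken in the Kummer \'etale topology.
\begin{enumerate}[label=(\roman{*})]
\item If $\tau : W' \to W$ is a logarithmic blowup then $\mathrm R\tau_\ast \Z/\ell = \Z/\ell$, and pullback is an equivalence between the covers of $W$ and those of $W'$.
\item If $W$ is logarithmically regular and $j : U \to W$ is the locus where the logarithmic structure is trivial, then $\mathrm Rj_\ast \Z/\ell = \Z/\ell$, and restriction is an equivalence between the covers of $W$ and the finite \'etale covers of $U$ that are tamely ramified along the boundary.
\end{enumerate}

\section{Stein factorization}

\paragraph{Definition}
A proper morphism $g : X \to T$ is \emph{universally connected} if $X \times_T t$ is connected for every logarithmic point $t \to T$.

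\paragraph{}
This condition is stable under base change. It implies that $g$ is a closed surjection with connected fibers, so that the open and closed subsets of $X$ correspond to those of $T$. A proper, saturated morphism with geometrically connected fibers is universally connected, because its base changes have the usual underlying schemes. A logarithmic blowup is also universally connected: its base changes are logarithmic blowups, and these have geometrically connected fibers because toric modifications do \cite[\S5]{MW}.

\paragraph{Lemma} \label{lem:connected}
Let $g : X \to T$ be a proper morphism.
\begin{enumerate}[label=(\roman{*})]
\item If $g$ is universally connected and $T'$ is a cover of $T$, then every $T$-morphism $X \to T'$ comes from a unique section of $T'$ over $T$.
\item Let $T' \to T$ be a logarithmic blowup or a surjective Kummer morphism. If $X \times_T T' \to T'$ is universally connected then so is $g$.
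\end{enumerate}

\begin{proof}
A section of a cover is the same as an open and closed subset of degree~$1$. The open and closed subsets of $T'$ and of $X \times_T T'$ correspond, and the degree may be computed after pullback along the surjection $g$. This proves~(i).

For~(ii), we use the fact that, when one of two morphisms is exact, the fine and saturated fiber product surjects onto the fiber product of the underlying sets \cite[(2.2.2)]{Nak97}. In particular, surjective Kummer morphisms are stable under base change. We may therefore assume that $T$ is a logarithmic point, and we must show that $X$ is connected. If $T' \to T$ is a blowup then $T'$ is connected. Hence so is $X \times_T T'$, which surjects onto $X$. If $T' \to T$ is Kummer, let $t'$ be a point of $T'$ with the induced logarithmic structure. Then $X \times_T t'$ is connected, and it surjects onto $X$ because $t' \to T$ is exact.
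\end{proof}

\paragraph{Proof of Theorem~\ref{thm:stein}}
Call $X \to T \to S$ a Stein factorization if $T$ is a cover of $S$ and $X \to T$ is universally connected. Stein factorizations are visibly stable under base change. Given two of them, with covers $T_1$ and $T_2$, Lemma~\ref{lem:connected}~(i) applied to $T_1 \times_S T_2 \to T_1$ gives a unique $S$-morphism $T_1 \to T_2$ under $X$. This proves uniqueness.

It follows that existence is local in the Kummer \'etale topology of $S$. Indeed, the local covers glue to a cover $T$, the local maps glue to a section of the sheaf $f^\ast T$, and the resulting morphism $X \to T$ is universally connected by Lemma~\ref{lem:connected}~(ii). Locally on $S$, the morphism $f$ and the data of Definition~\ref{def:separable} descend to a noetherian base, by the usual limit arguments \cite[\S8, 9.7.7, 11.2.6]{EGA4}. We therefore assume that $S$ is noetherian.

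Suppose first that $f$ is integral. Fix a geometric point $s$ of $S$, of characteristic exponent $p$. After localizing, $S$ has a chart by $P = \bar M_{S,s}$, and $f_n$ is saturated for some $n$. Write $n = mq$, with $q$ a power of $p$ and $m$ prime to $p$. Since $S_m \to S$ is Kummer \'etale near $s$, we may replace $S$ by $S_m$ and assume that $n = q$.

By Lemma~\ref{lem:separable}, $f_q$ is proper and flat with geometrically reduced fibers. Its classical Stein factorization is therefore finite \'etale over $S_q$ \cite[X.1.2]{SGA1}. Let $S^\sh$ be the strict henselization at $s$. Then $S_q \times_S S^\sh$ is strictly henselian and local, so this finite \'etale cover is trivial after replacing $S$ by an \'etale neighborhood of $s$. Thus $X_q = \coprod Y_i$, where each $Y_i \to S_q$ has geometrically connected fibers and is saturated, hence is universally connected.

By Lemma~\ref{lem:roots}, $X_q \to X$ is a homeomorphism on the fibers over $s$. The open and closed subsets of a proper $S^\sh$-scheme correspond to those of its closed fiber. After shrinking $S$ once more, there is consequently a decomposition $X = \coprod X_i$ whose pullback is $\coprod Y_i$. Each $X_i \to S$ is universally connected by Lemma~\ref{lem:connected}~(ii), so $X \to \coprod S \to S$ is a Stein factorization.

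In general, we may assume by Theorem~\ref{thm:saturate} that there is a logarithmic blowup $S' \to S$ over which $f$ becomes an integral morphism $X' \to S'$. Let $X' \to T' \to S'$ be its Stein factorization. By Theorem~\ref{thm:FK}~(i), $T' = T \times_S S'$ for a cover $T$ of $S$. Since $X' \to X$ is a logarithmic blowup, the map $X' \to T$ descends to $g : X \to T$ by Lemma~\ref{lem:connected}~(i). The base change of $g$ along the logarithmic blowup $T' \to T$ is $X' \to T'$, so $g$ is universally connected by Lemma~\ref{lem:connected}~(ii). \qed

\paragraph{}
Gabber and Lodh proved that proper, flat, logarithmically smooth morphisms to a logarithmically regular base are cohomologically flat in degree zero \cite{GL}. For integral morphisms, no condition on the base is needed:

\paragraph{Corollary} \label{cor:coh-flat}
Let $f : X \to S$ be proper, integral, and logarithmically separable, with Stein factorization $g : X \to T$. Then $g_\ast \mathcal O_X = \mathcal O_T$. The formation of $f_\ast \mathcal O_X$ commutes with every base change of underlying schemes.

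\begin{proof}
Since $X$ is open and closed in $X \times_S T$, the morphism $g$ is integral and logarithmically separable. We may thus assume that $T = S$ and, working locally, that $f_n$ is saturated. Then $f_n$ is proper and flat with geometrically reduced and connected fibers, so $f_{n\ast} \mathcal O_{X_n} = \mathcal O_{S_n}$. Taking the summands of weight zero gives $f_\ast \mathcal O_X = \mathcal O_S$, by Lemma~\ref{lem:roots}. The second assertion follows because $T$ is affine over $S$ and commutes with strict base change.
\end{proof}

\section{The fundamental group}

\paragraph{Lemma} \label{lem:components}
Let $X \to T \to S$ be a Stein factorization. For every logarithmic geometric point $\bar s$ of $S$, the set $\pi_0(X_{\bar s})$ is the fiber of the cover $T$ at $\bar s$.

\begin{proof}
Write $\bar s = \varprojlim s_i$. We have $\pi_0(X \times_S s_i) = \pi_0(T \times_S s_i)$ for every $i$, and the cover $T \times_S s_i$ is trivial for large $i$.
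\end{proof}

\paragraph{Proof of Theorem~\ref{thm:pi1}}
Let $X \to T \to S$ be the Stein factorization. Then $T$ is connected, so Lemma~\ref{lem:components} identifies $\pi_0(X_{\bar s})$ with $\pi_1(S)/\pi_1(T)$. The component of $X_{\bar s}$ containing $\bar x$ is a fiber of $X \to T$, which is again proper and logarithmically separable. We may therefore assume that $T = S$.

The pullback of a connected cover of $S$ is then connected, so $\pi_1(X) \to \pi_1(S)$ is surjective. The composition $\pi_1(X_{\bar s}) \to \pi_1(S)$ is trivial because $\bar s$ has no nontrivial covers. It remains to show that every open subgroup $H \subset \pi_1(X)$ containing the image of $\pi_1(X_{\bar s})$ also contains the kernel of $\pi_1(X) \to \pi_1(S)$.

Let $Y$ be the connected cover of $X$ corresponding to $H$. Some component of $Y_{\bar s}$ has degree~$1$ over $X_{\bar s}$. By Lemma~\ref{lem:separable}, $Y \to S$ is proper and logarithmically separable, so it has a Stein factorization $Y \to T_Y \to S$. Consider the following morphism of connected covers of $X$:
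\begin{equation*}
Y \to X \times_S T_Y
\end{equation*}
By Lemma~\ref{lem:components}, its fiber over $\bar s$ sends the distinct components of $Y_{\bar s}$ to distinct copies of $X_{\bar s}$. It therefore has degree~$1$ over one of those copies. Its degree is constant, so it is an isomorphism. Thus $H$ is the preimage of a subgroup of $\pi_1(S)$, as required. \qed

\section{Examples}

\paragraph{Example} \label{ex:wild}
Theorem~\ref{thm:pi1} cannot be reduced to the saturated case by Kummer \'etale localization, even when the base is a curve. Over a field of characteristic $p$, let $X$ be the toric surface associated with a subdivision of the upper half plane containing the ray through $(1,p)$. The second coordinate defines a proper, logarithmically smooth morphism $X \to \A^1$. The divisor associated with this ray has multiplicity $p$ in the special fiber. It still has multiplicity $p$ after the extraction of any root of order prime to $p$.

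\paragraph{Example}
Corollary~\ref{cor:coh-flat} fails for general logarithmically smooth morphisms. Let $S$ be the strict subscheme of the toric plane defined by $x^2 = y^2 = 0$, and let $X$ be its logarithmic blowup along $(x,y)$. Then $T = S$, but the nonzero function $xy$ pulls back to zero on $X$. This example is from \cite{Nak17}; see also \cite[\S6]{MW}.

\paragraph{Example} \label{ex:p}
Let $f$ be a family of elliptic curves over a connected base of characteristic $p$, with both ordinary and supersingular fibers. The order of $H^1(X_{\bar s}, \Z/p)$ depends on $\bar s$, so Theorems~\ref{thm:fibration} and~\ref{thm:lisse} fail if $p \in \Sigma$. They also fail for merely separable morphisms, as one sees from a degeneration of elliptic curves to a nodal cubic with trivial logarithmic structures.

\section{Sheaves of spaces}

\paragraph{}
From now on, $\Sigma$ is a set of primes invertible on every scheme under consideration. The letter $K$ denotes a $\Sigma$-finite space, or the constant sheaf with that value. We write $\Gamma(X,K)$ for the space of sections in the Kummer \'etale topology. All of our sheaves are truncated. Equivalences may therefore be detected on stalks, and sections over quasicompact, quasiseparated objects commute with filtered colimits of uniformly truncated sheaves. We call $Y$ \emph{$\Sigma$-contractible} if $K \to \Gamma(Y,K)$ is an equivalence for every $K$.

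If $x$ is a geometric point of $X$, choose a chart $Q = \bar M_{X,x}$ on the strict henselization $X^\sh$ at $x$. The system of the $(X^\sh)_m$, with $m$ invertible at $x$, is the \emph{Kummer localization} of $X$ at $x$. Sections over it compute the stalks of Kummer \'etale sheaves \cite[\S4]{Ill}.

\paragraph{Lemma} \label{lem:contractible}
Let $Y$ be connected. Suppose that every torsor on $Y$ under a finite $\Sigma$-group is trivial and that $H^i(Y, \Z/\ell) = 0$ for all $i > 0$ and $\ell \in \Sigma$. Then $Y$ is $\Sigma$-contractible. If all covers of $Y$ are trivial as well, then every $\Sigma$-lisse sheaf on $Y$ is constant.

\begin{proof}
The first assertion is clear for discrete $K$. Otherwise, let $K \to K'$ be the last stage of the Postnikov tower, whose fibers are Eilenberg--Mac\,Lane spaces $L$. By induction, $K' \simeq \Gamma(Y,K')$. The fiber of $\Gamma(Y,K) \to \Gamma(Y,K')$ over a constant section is $\Gamma(Y,L)$, which is $L$ by hypothesis.

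A locally constant sheaf with stalk $K$ is classified by a section of $\mathrm B\Aut(K)$. The group $\pi_0 \Aut(K)$ is finite and the higher homotopy groups of $\Aut(K)$ are finite $\Sigma$-groups. The universal cover $B$ of $\mathrm B\Aut(K)$ is therefore $\Sigma$-finite. If $Y$ has no nontrivial covers, the classifying section lifts to $B$, and so it is constant.
\end{proof}

\paragraph{Lemma} \label{lem:blowup}
Let $\tau : S' \to S$ be a logarithmic blowup of a noetherian logarithmic scheme. Then $\tau^\ast$ and $\tau_\ast$ are inverse equivalences between the $\Sigma$-lisse sheaves on $S$ and on $S'$.

\begin{proof}
By Theorem~\ref{thm:FK}~(i), the preimage in $S'$ of a Kummer localization of $S$ satisfies all the hypotheses of Lemma~\ref{lem:contractible}. It follows that $K \to \tau_\ast K$ is an equivalence on stalks. It also follows that every $\Sigma$-lisse sheaf on $S'$ is constant, Kummer \'etale-locally on $S$. These two facts imply the lemma.
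\end{proof}

\paragraph{Lemma} \label{lem:purity}
Let $W$ be noetherian and logarithmically regular, and let $O \subset W$ be an open subset containing the locus $U$ where the logarithmic structure is trivial. Then $\Gamma(W,K) \to \Gamma(O,K)$ is an equivalence.

\begin{proof}
Since $O$ is also logarithmically regular, it is enough to treat $O = U$. Torsors under $\Sigma$-groups are tamely ramified. Theorem~\ref{thm:FK}~(ii) and Lemma~\ref{lem:contractible} therefore show that the preimage of $U$ in any Kummer localization of $W$ is $\Sigma$-contractible. Thus $K \to j_\ast K$ is an equivalence, where $j : U \to W$ is the inclusion.
\end{proof}

\paragraph{}
Let $K_X$ be the direct image of $K$ on the \'etale site of the underlying scheme of $X$. If $X$ is a cofiltered system, let $K_X$ be the colimit of the pullbacks of these sheaves to the limit scheme. In either case, $\Gamma(X,K)$ is the space of \'etale sections of $K_X$. For a geometric point $x$, we put
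\begin{equation*}
I_x = \Hom \Bigl( \bar M_{X,x}^\gp, \prod_{\ell \in \Sigma} \Z_\ell(1) \Bigr).
\end{equation*}

\paragraph{Lemma} \label{lem:inertia}
The stalk of $K_X$ at $x$ is naturally $\Map(\mathrm BI_x, K)$. The sheaf $K_X$ is constructible, with $\Sigma$-finite stalks, if $X$ is a noetherian logarithmic scheme or a logarithmic geometric fiber of a saturated morphism of finite type.

\begin{proof}
The Kummer localization at $x$ is a pro-Galois cover of the strict henselization, with group $\varprojlim \Hom(\bar M_{X,x}^\gp, \mu_m)$, and its space of sections is $K$. By Galois descent, the stalk is the space of continuous homotopy fixed points of the trivial action on $K$. The group is the product of $I_x$ and a group of order prime to $\Sigma$, and the second factor does not contribute. The formula for a system follows by passing to the colimit.

Suppose that $X = Y_{\bar s}$, with $Y \to S$ saturated. The underlying scheme of $X$ is the ordinary geometric fiber, and its characteristic group is the pushout of $\bar M_Y^\gp$ and $\bar M_{\bar s}^\gp$ over $\bar M_S^\gp$. Since $\bar M_{\bar s}^\gp$ is divisible by the primes in $\Sigma$, we have
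\begin{equation} \label{eqn:relative}
I_x = \Hom \Bigl( \bar M_{Y,x}^\gp / \bar M_{S,s}^\gp, \prod_{\ell \in \Sigma} \Z_\ell(1) \Bigr).
\end{equation}
In both cases of the statement, then, $I_x$ is topologically finitely generated and free abelian, so the stalks are $\Sigma$-finite. Moreover, there is a finite stratification such that specializations within a stratum induce isomorphisms of the groups $I_x$, hence equivalences of stalks.

It follows that $K_X$ is locally constant on each stratum. Indeed, a $\Sigma$-finite space is compact among spaces of bounded truncation level. The identity of one stalk therefore extends to a map from a constant sheaf to $K_X$ on a connected \'etale neighborhood in the stratum. The set of points where this map is an equivalence is stable under specialization and generization, so it is the whole neighborhood.
\end{proof}

\paragraph{Lemma} \label{lem:comparison}
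The restriction $\Gamma(X,K) \to \Gamma(Y,K)$ along $g : Y \to X$ is an equivalence in each of the following cases:
\begin{enumerate}[label=(\roman{*})]
\item $g$ is a universal homeomorphism of schemes inducing isomorphisms of the groups $I_x$;
\item $X$ is proper over a strictly henselian noetherian local ring and $Y$ is its closed fiber, with the induced logarithmic structure;
\item $X$ and $Y$ are the fibers of a proper, saturated morphism over divisible logarithmic geometric points $\bar t$ and $\bar t' \to \bar t$.
\end{enumerate}
In the last case, $\Gamma(X,K)$ is $\Sigma$-finite.

\begin{proof}
In each case, $g^\ast K_X \to K_Y$ is an equivalence by Lemma~\ref{lem:inertia}; in case~(iii) we use~\eqref{eqn:relative}. Now~(i) is the topological invariance of the \'etale site. Cases~(ii) and~(iii) follow from the nonabelian proper base change theorem, which says that direct images of constructible \'etale sheaves of spaces along proper morphisms of schemes commute with base change \cite[Theorem~1.2]{Cho}, \cite{HHW}.

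For the last assertion, use the Postnikov tower of $K_X$. At each stage, a nonempty fiber of the induced map on sections is the space of sections of an Eilenberg--Mac\,Lane object associated with a constructible sheaf of $\Sigma$-groups. On a proper scheme over an algebraically closed field, constructible sheaves of sets, of groups, and of abelian groups have finite $H^0$, finite $H^0$ and $H^1$, and finite cohomology, respectively \cite[XIV.1.1]{SGA4}. Thus each of these fibers is $\Sigma$-finite.
\end{proof}

\section{Vanishing cycles}

\paragraph{Definition}
A \emph{model trait} is the spectrum $V$ of a complete discrete valuation ring with algebraically closed residue field and uniformizer $\pi$, equipped with the logarithmic structure associated with $\N\pi \oplus \N e$, where $e$ is sent to $0$. We give the generic point $\eta$ and the closed point $v$ the induced logarithmic structures.

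\paragraph{Lemma} \label{lem:trait}
Let $S$ be noetherian, and let $s$ be a specialization of a point $t \neq s$. There is a model trait $V$ and a morphism $V \to S$ sending $\eta$ to $t$ and $v$ to $s$.

\begin{proof}
There is such a morphism of schemes $\Spec R \to S$, with $R$ a complete discrete valuation ring with algebraically closed residue field. The pullback of the logarithmic structure has a sharp chart $\alpha : P \to R$. Let $F$ be the face of $P$ where $\alpha$ is nonzero. On $F$, we can write $\alpha = u \pi^a$ for homomorphisms $u : F \to R^\ast$ and $a : F \to \N$. Since $F^\gp$ is a direct summand of $P^\gp$, these extend to homomorphisms from $P^\gp$ to $R^\ast$ and $\Z$. Choose $b : P \to \N$ with $b^{-1}(0) = F$. After adding a large multiple of $b$ to $a$, we have $a \geq 0$ on $P$. Then $(u,a,b) : P \to R^\ast \oplus \N\pi \oplus \N e$ is compatible with $\alpha$ and defines the required morphism.
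\end{proof}

\paragraph{Proposition} \label{prop:vanishing}
Let $X$ be logarithmically smooth and saturated over a model trait $V$, and let $j : X_\eta \to X$ be the inclusion of the generic fiber. Then $K \to j_\ast K$ is an equivalence of Kummer \'etale sheaves.

\begin{proof}
We check this at a geometric point $x$ of the closed fiber. Write $V = \Spec R$ and give $\Spec R[e]$ the logarithmic structure associated with $\pi$ and $e$. By Kato's criterion, $X$ is \'etale-locally the locus $e = 0$ in a logarithmically smooth logarithmic scheme over $\Spec R[e]$. That scheme is logarithmically regular \cite[Theorem~(8.2)]{Kato94}. Let $W$ be its strict henselization at $x$, choose a chart $Q = \bar M_{W,x}$, and let $\tilde W = \varprojlim W_m$ be the Kummer localization. We continue to write $\pi$ and $e$ for their images in $Q$.

The stalk of $j_\ast K$ is $\Gamma(Y,K)$, where $Y \subset \tilde W$ is the locus where $e = 0$ and $\pi \neq 0$. The characteristic monoids of $\tilde W$ are divisible by the primes in $\Sigma$, so all the groups $I_y$ vanish. By Lemma~\ref{lem:inertia}, it is enough to show that the scheme $Y$ is $\Sigma$-contractible in the \'etale topology.

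For a face $F$ of $Q$, let $W_F \subset W$ be the closed subscheme defined by the elements of $Q \smallsetminus F$. With the logarithmic structure given by $F$, it is logarithmically regular \cite[(7.2)]{Kato94}. Its Kummer localization $\tilde W_F$ is a closed subscheme of $\tilde W$, supported on the preimage of $W_F$. Let $Y_F \subset \tilde W_F$ be the open subset where $\pi \neq 0$. Then, as sets,
\begin{equation*}
Y = \bigcup_{F \in \mathfrak F} Y_F \qquad \text{and} \qquad Y_F \cap Y_{F'} = Y_{F \cap F'},
\end{equation*}
where $\mathfrak F$ is the set of faces that contain $\pi$ and do not contain $e$.

The set $\mathfrak F$ is closed under intersection. It is also nonempty. Otherwise, the smallest face containing $\pi$ would contain $e$, so $a\pi - e$ would lie in $Q$ for some $a > 0$. But $\N\pi \oplus \N e \to Q$ is saturated and local, hence exact, and $a\pi - e$ is not in $\N\pi \oplus \N e$.

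Suppose that $F \in \mathfrak F$. Since $\pi \in F$, the locus $\pi \neq 0$ in $(W_F)_m$ contains the locus where the logarithmic structure of $(W_F)_m$ is trivial. Applying Lemma~\ref{lem:purity} and passing to the colimit over $m$, we find
\begin{equation*}
\Gamma(Y_F, K) \simeq \Gamma(\tilde W_F, K) \simeq K.
\end{equation*}
These are also the spaces of \'etale sections, since the groups $I_y$ vanish on $\tilde W_F$ as well. Thus each $Y_F$ is $\Sigma$-contractible.

Finally, if a scheme is the union of two closed subsets $A$ and $B$, its space of \'etale sections is $\Gamma(A,K) \times_{\Gamma(A \cap B,K)} \Gamma(B,K)$, as one checks on stalks. By induction on the number of subsets, a nonempty finite union of closed subsets is $\Sigma$-contractible if all of their intersections are. This applies to the $Y_F$ and completes the proof.
\end{proof}

\paragraph{}
The normalization of a model trait $V$ in a finite extension of its fraction field, with a root of $e$ adjoined to the logarithmic structure, is a model trait over $V$. Let $\bar V$ be the system of all of these, formed inside a fixed algebraic closure. Its generic point $\bar\eta$ and closed point $\bar v$ are divisible logarithmic geometric points.

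\paragraph{Corollary} \label{cor:trait}
If $X$ is proper, logarithmically smooth, and saturated over a model trait $V$, then both of the following restrictions are equivalences:
\begin{equation*}
\Gamma(X_{\bar v}, K) \leftarrow \Gamma(X_{\bar V}, K) \to \Gamma(X_{\bar\eta}, K)
\end{equation*}

\begin{proof}
Over each model trait in the system $\bar V$, the corresponding restrictions are equivalences by Lemma~\ref{lem:comparison}~(ii) and Proposition~\ref{prop:vanishing}. Now take the colimit.
\end{proof}

\section{Direct images}

\paragraph{Lemma} \label{lem:stalks}
Let $f : X \to S$ be proper and integral, with $S$ noetherian, and let $\bar t$ be a divisible logarithmic geometric point of $S$. Then $(f_\ast K)_{\bar t} \to \Gamma(X_{\bar t}, K)$ is an equivalence of $\Sigma$-finite spaces.

\begin{proof}
We may replace $S$ by its strict henselization at the image of $\bar t$. Let $k$ be the residue field, let $p$ be its characteristic exponent, and choose a chart $P$ equal to the characteristic monoid of the closed point. For $m$ prime to $p$, the scheme $S_m$ is strictly henselian and local. Let $s_m$ be its closed point. By Lemma~\ref{lem:comparison}~(ii),
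\begin{equation*}
(f_\ast K)_{\bar t} = \varinjlim_m \Gamma(X_m, K) \simeq \varinjlim_m \Gamma(X \times_S s_m, K).
\end{equation*}
For every $n > 0$, let $t_n$ be the spectrum of the algebraic closure of $k$ with characteristic monoid $\frac 1n P$, and put $\bar t_0 = \varprojlim t_n$. If $q$ is a power of $p$ then $X \times_S t_{mq} \to X \times_S s_m$ satisfies the hypotheses of Lemma~\ref{lem:comparison}~(i), by Lemma~\ref{lem:roots}. Hence $(f_\ast K)_{\bar t} \simeq \Gamma(X_{\bar t_0}, K)$.

The group associated with the logarithmic structure of $\bar t$ is divisible, so $\bar t \to S$ factors through $\bar t_0$. Choose $n$ such that $f_n$ is saturated. Since $\bar t_0 \to S$ factors through $S_n$, both $X_{\bar t_0}$ and $X_{\bar t}$ are fibers of $f_n$. We conclude by Lemma~\ref{lem:comparison}~(iii).
\end{proof}

\paragraph{Proposition} \label{prop:integral}
Let $f : X \to S$ be proper, integral, and logarithmically smooth, with $S$ noetherian. Then $f_\ast K$ is $\Sigma$-lisse and commutes with base change to any noetherian logarithmic scheme.

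\begin{proof}
At a divisible logarithmic geometric point $\bar t$ of the new base, both sides of the base change map have stalk $\Gamma(X_{\bar t}, K)$, by Lemma~\ref{lem:stalks}. This proves the second assertion.

The first is local, so we assume that $S$ has a sharp chart and that $f_n$ is saturated. Let $L$ be a stalk of $f_\ast K$. It is $\Sigma$-finite, so after replacing $S$ by a connected Kummer \'etale neighborhood of finite type, there is a map $\phi : L \to f_\ast K$ that is an equivalence on this stalk. For every $S' \to S$, we obtain a map
\begin{equation*}
\phi_{S'} : L \to \Gamma(X \times_S S', K),
\end{equation*}
and these are compatible with restriction. Let $E$ be the set of points of $S$ above which $\phi$ is an equivalence on stalks. By Lemma~\ref{lem:stalks}, a divisible logarithmic geometric point $\bar t$ lies over $E$ if and only if $\phi_{\bar t}$ is an equivalence.

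Let $s$ be a specialization of $t \neq s$. The morphism $S_n \to S$ is finite and surjective, so the specialization lifts to $S_n$. By Lemma~\ref{lem:trait}, there is a model trait $V \to S_n$ whose generic and closed points lie over $t$ and $s$. The base change of $X$ to $V$ is saturated. By Corollary~\ref{cor:trait}, if one of $\phi_{\bar v}$, $\phi_{\bar V}$, and $\phi_{\bar\eta}$ is an equivalence, then all three are. Thus $E$ is stable under specialization and generization. Since $S$ is connected and noetherian and $E$ is nonempty, $E = S$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:lisse}}
Let $b : S_1 \to S$ be the morphism along which we change base. The assertions are local on $S$ and $S_1$. Locally, $f$, $b$, and $F$ descend along strict morphisms to noetherian logarithmic schemes on which $\Sigma$ is invertible. Direct images of truncated sheaves commute with cofiltered limits along strict affine morphisms, so we may assume that $S$ and $S_1$ are noetherian.

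Suppose first that $F = K$ is constant. By Theorem~\ref{thm:saturate}, we may assume that there is a logarithmic blowup $\tau : S' \to S$ such that the base change $f' : X' \to S'$ is integral. Then $f'_\ast K$ is $\Sigma$-lisse by Proposition~\ref{prop:integral}. Lemma~\ref{lem:blowup}, applied to $X' \to X$, gives $f_\ast K \simeq \tau_\ast f'_\ast K$. The same lemma, applied to $\tau$, now shows that $f_\ast K$ is $\Sigma$-lisse and that $\tau^\ast f_\ast K \simeq f'_\ast K$.

Let $f_1$, $f'_1$, $\tau_1$, and $b'$ denote the morphisms obtained by base change. The argument just given also applies over $S_1$. Together with Proposition~\ref{prop:integral}, it yields
\begin{equation*}
\tau_1^\ast b^\ast f_\ast K \simeq b'^\ast f'_\ast K \simeq f'_{1\ast} K \simeq \tau_1^\ast f_{1\ast} K.
\end{equation*}
The composition is the pullback of the base change map. Since $\tau_1$ is surjective, $\tau_1^\ast$ is conservative, and the theorem is proved for constant sheaves.

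Now let $F$ be arbitrary. Treating the components of $X$ separately, we assume that all its stalks are equivalent to $K$. As in Lemma~\ref{lem:contractible}, let $B$ be the universal cover of $\mathrm B\Aut(K)$, and let $C \to B$ be the tautological fibration with fiber $K$. Both $B$ and $C$ are $\Sigma$-finite. There is a surjective cover $Y \to X$ over which the classifying section of $F$ lifts to $B$. Let $Y^r$ be the $r$-fold fiber power of $Y$ over $X$, for $r \geq 1$. The projection $h : Y^r \to S$ is proper and logarithmically smooth, and
\begin{equation*}
h_\ast (F |_{Y^r}) = h_\ast C \times_{h_\ast B} \ast .
\end{equation*}
Finite limits preserve $\Sigma$-lisse sheaves and commute with pullback, so the theorem holds for $F|_{Y^r}$. By descent, $f_\ast F$ is the totalization of the sheaves $h_\ast(F|_{Y^r})$. These are uniformly truncated, so the totalization is also a finite limit, and the theorem holds for $F$. \qed

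\section{The homotopy fiber}

The profinite space $\Pi(X)$ is characterized by the formula $\Map(\Pi(X), L) = \Gamma(X,L)$, for all truncated spaces $L$ with finitely many components and finite homotopy groups. Call a sheaf \emph{lisse} if it is locally constant with stalks of this kind. For $X$ quasicompact and quasiseparated, lisse sheaves on $X$ are equivalent to local systems of such spaces on $\Pi(X)$ \cite[Appendix~E.2]{Lur}.

\paragraph{Proof of Theorem~\ref{thm:fibration}}
Write $\Pi(S) = \varprojlim B_i$, where the $B_i$ are truncated with finite homotopy groups and are pointed by $\bar s$. Let $E_i$ be the lisse sheaf on $S$ obtained by pulling back $\ast \to B_i$. The local system $f^\ast E_i$ has total space $\Pi(X) \times_{B_i} \ast$, and the limit of these spaces is $\Phi$. For any lisse sheaf $F$ on $X$, we therefore have
\begin{equation} \label{eqn:fiber}
\Gamma(\Phi, F) = \varinjlim \Map(f^\ast E_i, F) = \varinjlim \Map(E_i, f_\ast F).
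\end{equation}
Applied to the identity of $S$, whose homotopy fiber is a point, this formula says that $\varinjlim \Map(E_i, G) = G_{\bar s}$ for every lisse sheaf $G$ on $S$.

Suppose that $F$ is $\Sigma$-lisse. By Theorem~\ref{thm:lisse}, $f_\ast F$ is lisse, so the right side of~\eqref{eqn:fiber} is $(f_\ast F)_{\bar s}$. Write $\bar s = \varprojlim s_j$. Applying the same theorem to each $s_j \to S$ and passing to the colimit identifies this stalk with $\Gamma(X_{\bar s}, F)$. Thus the restriction
\begin{equation*}
\Gamma(\Phi, F) \to \Gamma(X_{\bar s}, F)
\end{equation*}
is an equivalence. For constant $F$, this says precisely that $\Pi(X_{\bar s}) \to \Phi$ is an equivalence after $\Sigma$-completion.

If $S$ lies over $\Q$, we may take $\Sigma$ to be the set of all primes, and then $\Pi(X_{\bar s}) \simeq \Phi$. A fiber sequence of profinite spaces has a long exact sequence of homotopy groups, because cofiltered limits of exact sequences of finite groups are exact. \qed

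\paragraph{Corollary} \label{cor:specialization}
Keep the hypotheses of Theorem~\ref{thm:fibration}, and write $G^\Sigma$ for the maximal pro-$\Sigma$ quotient of a profinite group $G$.
\begin{enumerate}[label=(\roman{*})]
\item The $\Sigma$-completions of the homotopy types of all the logarithmic geometric fibers of $f$ are equivalent.
\item Suppose that $X_{\bar s}$ is connected and let $D$ be the kernel of $\pi_1(X) \to \pi_1(S)$. There is an exact sequence
\begin{equation*}
\pi_2(S) \to \pi_1(X_{\bar s})^\Sigma \to D^\Sigma \to 1
\end{equation*}
in which the first map has central image. In particular, $\pi_1(X_{\bar s})^\Sigma \simeq D^\Sigma$ if $\pi_2(S) = 0$ or if $\pi_1(X_{\bar s})^\Sigma$ has trivial center.
\end{enumerate}

\begin{proof}
Since $\Pi(S)$ is connected, all the homotopy fibers of $\Pi(X) \to \Pi(S)$ are equivalent. This gives~(i). For~(ii), the fiber sequence gives an exact sequence $\pi_2(S) \to \pi_1(\Phi) \to D \to 1$ whose first map has central image. Passage to the maximal pro-$\Sigma$ quotient is right exact, and $\pi_1(\Phi)^\Sigma = \pi_1(X_{\bar s})^\Sigma$ by Theorem~\ref{thm:fibration}.
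\end{proof}

\end{document}
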